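\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\p}{\boldsymbol p}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Poised sets for the multivariate Christoffel formula]{P\'olya conditions and poised sets\\ for the multivariate Christoffel formula}
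\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multivariate orthogonal polynomials, Christoffel formula, Darboux transformations, quasi-determinants, poised sets, Hermite interpolation, P\'olya conditions}
\subjclass[2020]{42C05, 41A05, 41A63, 14C20, 15A15}

\begin{abstract}
The Christoffel formula in $D$ variables gives the orthogonal polynomials of a perturbed functional $\Q u$ as quasi-determinants, provided that a poised set of nodes on the hypersurface $\Q=0$ is known. The distributions of nodes that can be poised are determined here for every polynomial $\Q$, every dimension and every degree. Each node may carry derivatives along a curve having any prescribed contact with the hypersurface. A poised set exists if and only if one inequality of P\'olya type holds for each divisor of $\Q$. The proof rests on a formula for the number of conditions that generic jets impose on an arbitrary linear system. Explicit nested poised sets, independent of the functional, are also given, together with their sample determinant. The polynomials that admit real nodes are characterized. Finally, it is shown that the curves cannot always be taken straight: in two variables and in high degree they can precisely when no linear factor of $\Q$ has multiplicity three or more.
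\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Christoffel's formula computes the orthogonal polynomials of a measure multiplied by a polynomial from the values of the original polynomials at the roots of the factor. In several variables the roots fill a hypersurface. Finitely many nodes must be selected on it, and the formula is available only if the selection is poised. In this paper we decide which kinds of selection can be poised. We first review the multivariate formula and the related interpolation theory, and then describe our results.

\subsection{On the multivariate Christoffel formula}
For the classical formula see \cite[\S2.5]{Szego}, and for orthogonality in several variables see \cite{DX}. In their study of the multivariate Toda hierarchy, Ariznabarreta and Ma\~nas \cite{AM1} found a Christoffel formula for a product $\Q$ of $m$ polynomials of degree one. It expresses the perturbed polynomials of degree $k$ as a quasi-determinant of values of the original ones, of degrees $k,\dots,k+m$, at nodes on the $m$ hyperplanes. The invertibility of the sample matrix is a hypothesis of that theorem.

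The same authors treated an arbitrary $\Q$ in \cite{AM2}. They split poisedness into a geometric part and a part that depends on the measure, and related it to the absence of further hypersurfaces through the nodes. On this basis they obtained complex poised sets for products of distinct primes. They also showed that point values never suffice for a power $\RR^d$ with $d\geq2$, and introduced sample matrices with derivatives for repeated factors. Rational perturbations appear in \cite{AM3}, again under a poisedness hypothesis. Perturbations of degree two and point masses are studied in \cite{DFPP}.

Recently Ma\~nas \cite{M} obtained determinant formul\ae{} for matrix rational perturbations on algebraic supports. There the nonvanishing of a reduced determinant characterizes existence and uniqueness, and a separating list of values and derivatives is supplied on each finite space. So the bare existence of some poised list is known. To our knowledge, none of these works determines how many nodes, and with how many derivatives, can be placed on each component of the hypersurface.

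\subsection{On interpolation with derivatives}
In one variable, the P\'olya conditions are the counting inequalities that decide whether a Birkhoff interpolation problem is regular for generic nodes \cite{LJR}. In several variables, counting is in general not enough. Two positive results are close to ours. Rado's theorem \cite{Rado} decides when one vector can be chosen from each of several sets so that the chosen vectors are independent. Ciliberto and Miranda \cite{CM} proved that jets of general curves at general points impose the expected number of conditions on any linear system. The first result does not cover several conditions tied to one node, and the second does not cover nodes confined to a hypersurface. Interpolation schemes built hypersurface by hypersurface go back to Radon \cite{Radon}; for Hermite schemes of this kind see \cite{BC}.

\subsection{Aims, results and structure of the paper}
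\subsubsection{Results}
Let $\Q=\RR_1^{d_1}\cdots\RR_s^{d_s}$ be the prime factorization of a polynomial of degree $m$ in $D\geq 2$ variables. Suppose that the $a$-th node lies on $\RR_{i_a}=0$ and carries the derivatives of orders $0,\dots,\ell_a-1$ along a curve having contact $c_a$ with this component. Our main result, Theorem \ref{main}, says that such nodes can be chosen poised in degree $k$ if and only if
\[
\sum_a\min(\ell_a,c_ae_{i_a})\leq\binom{k+m-1+D}{D}-\binom{k+m-1-\deg\Q'+D}{D}
\]
for every divisor $\Q'=\prod_i\RR_i^{e_i}$ of $\Q$, with equality for $\Q'=\Q$. Nothing is assumed about the factors, their intersections or the degree $k$. For the hyperplanes of \cite{AM1} the condition is a majorization, and the group sizes used there are its extreme case. The theorem comes from a rank formula, Theorem \ref{generic}, which contains both the theorem of Ciliberto and Miranda and the linear case of Rado's theorem.

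We also write down nested sets that are poised for all functionals at once, with a closed form for the sample determinant (Theorem \ref{explicit}). With them the Christoffel formula, and its rational version, hold whenever the perturbed polynomials exist and are unique. Corollary \ref{real} tells when real points suffice.

It is natural to ask whether directional derivatives alone can realize every admissible distribution. With one derivative at each node they can, under a mild lower bound (Theorem \ref{birkhoff}). With several derivatives along a straight line at each node they cannot. Theorem \ref{plane} identifies the exceptional polynomials for $D=2$ and $k\geq(m-1)^2$. We do not have a classification for straight lines when $D\geq3$ or $k$ is small.

\subsubsection{The layout of the paper}
In \S\ref{s2} we reduce poisedness to a property of the nodes alone and give the explicit sets. The rank formula is proved in \S\ref{s3} and the classification in \S\ref{s4}. Directional derivatives are the subject of \S\ref{s5}. Two of the proofs are deferred to the Appendix.

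\section{Sample matrices and the Christoffel formula}\label{s2}

\subsection{Multivariate orthogonality}
Let $\Pi_j\subset\C[\x]=\C[x_1,\dots,x_D]$ be the space of polynomials of degree at most $j$, and let $N_j=\dim\Pi_j$. For $j<0$ we set $\Pi_j=0$. As in \cite{AM1}, $\chi_{[j]}$ is the column of the $|[j]|=N_j-N_{j-1}$ monomials of degree $j$. For a linear functional $u$ on $\C[\x]$ put
\[
\tau_j(u)=\det\big(\langle u,\x^{\alpha+\beta}\rangle\big)_{|\alpha|,|\beta|<j},\qquad\tau_0(u)=1 .
\]
There is exactly one column $P_{[j]}=\chi_{[j]}+(\text{lower degree})$ orthogonal to $\Pi_{j-1}$ if and only if $\tau_j(u)\neq0$. We fix $u$ with all $\tau_j(u)\neq0$, for example a positive measure with finite moments whose support has interior points.

Let $\Q$ and $\DD$ be nonzero polynomials of degrees $m\geq1$ and $m'\geq0$, and let $\hat u$ be any functional with
\[
\DD\hat u=\Q u .
\]
The Christoffel transformation is the case $\DD=1$. We fix a graded monomial order and rescale so that $\Q$ and $\DD$ have leading coefficient $1$. We also fix $k\geq0$ and write
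\begin{equation}\label{h}
n=k+m-1,\qquad\kappa=\max(k-m',0),\qquad h(j)=N_n-N_{n-j},\qquad r=h(m).
\end{equation}
Let $B_j(\Q)$ be the set of monomials of degree at most $j$ that are not divisible by the leading monomial of $\Q$. Then
\begin{equation}\label{basis}
\{\Q\x^\alpha:|\alpha|\leq j-m\}\cup B_j(\Q)
\end{equation}
is a basis of $\Pi_j$. Ordered by leading monomials, it is unitriangular with respect to the monomial basis. The same holds for $\DD$.

\subsection{Factorization of the sample determinant}
\begin{definition}
A \emph{sampling set} is a list $\NN=(\lambda_1,\dots,\lambda_r)$ of functionals that vanish on the ideal $(\Q)$. Its Vandermonde determinant is $V(\NN)=\det\big(\lambda_j(\x^\alpha)\big)$, where $\x^\alpha$ runs over $B_n(\Q)$. The set is \emph{unisolvent} if $V(\NN)\neq0$.
\end{definition}
By \eqref{basis}, unisolvence means that the $\lambda_j$ are independent on $\Pi_n$. Equivalently, their common kernel in $\Pi_n$ is $\Q\Pi_{k-1}$.

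For each $\x^\beta\in B_{k-1}(\DD)$ choose a functional $\rho_\beta$ with $\rho_\beta(\Q f)=\langle\hat u,f\x^\beta\rangle$ for all $f$. One may apply $\hat u$ to $\x^\beta$ times the quotient in the division by $\Q$. When $\DD=1$ there are no $\rho_\beta$.

\begin{definition}
Put $\Sigma_{[j]}=\big(\lambda_1P_{[j]},\dots,\lambda_rP_{[j]},(\rho_\beta P_{[j]})_\beta\big)$. The \emph{sample matrix} $\Sigma$ is the square matrix with block rows $\Sigma_{[\kappa]},\dots,\Sigma_{[n]}$. The set $\NN$ is \emph{poised} if $\det\Sigma\neq0$.
\end{definition}

We write $\Theta_*\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)=E-CA^{-1}B$. The constant matrix $\Q(\boldsymbol\Lambda)_{[k],[k+m]}$ is defined by requiring that $\Q\chi_{[k]}-\Q(\boldsymbol\Lambda)_{[k],[k+m]}\chi_{[k+m]}$ have degree less than $k+m$.

\begin{pro}\label{factor}
Every sampling set satisfies
\begin{equation}\label{det}
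\tau_\kappa(u)\det\Sigma=\pm\,\tau_k(\hat u)\,V(\NN).
\end{equation}
Hence $\NN$ is poised if and only if it is unisolvent and $\tau_k(\hat u)\neq0$. In that case the orthogonal polynomials of $\hat u$ are
\begin{equation}\label{christoffel}
\hat P_{[k]}(\x)=\frac{\Q(\boldsymbol\Lambda)_{[k],[k+m]}}{\Q(\x)}\,
\Theta_*\begin{pmatrix}\Sigma_{[\kappa]}&P_{[\kappa]}(\x)\\ \vdots&\vdots\\ \Sigma_{[k+m]}&P_{[k+m]}(\x)\end{pmatrix}.
\end{equation}
\end{pro}
\begin{proof}
See Appendix \ref{A1}.
\end{proof}

Formula \eqref{christoffel} is that of \cite{AM1,AM2,AM3}, and criteria of this kind appear in \cite{AM2,M}. For $D=1$, identity \eqref{det} is essentially Krattenthaler's \cite{K}. We include the proof to keep the paper self-contained.

\subsection{An explicit poised set}
Unisolvence is not affected by a linear change of variables. We may therefore suppose that the leading monomial of $\Q$ is $x_D^m$, and we write $\x=(\y,x_D)$. For each $a<D$ take a sequence of distinct numbers $\xi_{a,0},\xi_{a,1},\dots$. For $\beta\in\Z_+^{D-1}$ put
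\[
\y_\beta=(\xi_{1,\beta_1},\dots,\xi_{D-1,\beta_{D-1}}),\qquad w_\beta(\y)=\prod_{a<D}\prod_{b<\beta_a}(y_a-\xi_{a,b}).
\]
Let $z_{\beta,0},\dots,z_{\beta,m-1}$ be the roots of $\Q(\y_\beta,\cdot)$, with multiplicity and in any order. Let $\lambda_{\beta,j}(f)$ be the divided difference of $f(\y_\beta,\cdot)$ at $z_{\beta,0},\dots,z_{\beta,j}$. It vanishes on $(\Q)$.

\begin{theorem}\label{explicit}
The nested sampling sets $\NN_k=\{\lambda_{\beta,j}:0\leq j<m,\ |\beta|+j\leq k+m-1\}$ satisfy
\[
\det\Sigma=\pm\frac{\tau_k(\hat u)}{\tau_\kappa(u)}\prod_{\lambda_{\beta,j}\in\NN_k}w_\beta(\y_\beta).
\]
So \eqref{christoffel} holds with $\NN_k$ for all $u$, $\DD$, $\hat u$ and $k$ such that $\tau_k(\hat u)\neq0$.
\end{theorem}
\begin{proof}
The pairs $(\beta,j)$ that index $\NN_k$ are the exponents of the monomials in $B_n(\Q)$. Replacing $\y^\beta x_D^j$ by the Newton polynomial $w_\beta(\y)x_D^j$ is a unitriangular change of basis. The number $\lambda_{\beta,j}(w_{\beta'}x_D^{j'})$ vanishes unless $\beta'\leq\beta$ componentwise and $j'\geq j$. For $(\beta',j')=(\beta,j)$ it equals $w_\beta(\y_\beta)\neq0$. Ordering the pairs by $|\beta|-j$ thus makes the matrix triangular. Now apply \eqref{det}.
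\end{proof}

The divided differences on each line may be replaced by the corresponding values and $x_D$-derivatives without affecting poisedness. For $\xi_{a,b}=b$ one has $w_\beta(\y_\beta)=\beta!$.

\section{On generic jets}\label{s3}
Let $W$ be a finite-dimensional complex vector space and put $A_\ell=\C[t]/(t^\ell)$. A property holds \emph{generically} on a connected complex manifold if it holds outside a proper analytic subset. A holomorphic matrix attains its maximal rank generically.

\subsection{One family of jets}
\begin{definition}
A \emph{family of length $\ell$} on $W$ is a linear map
\[
f\mapsto F_f(z,t)=\sum_{j<\ell}F_{f,j}(z)\,t^j,
\]
where the $F_{f,j}$ are holomorphic on a connected open set $U\subset\C^p$. Its filtration is
\[
W^j=\{f\in W:F_{f,0}=\dots=F_{f,j-1}=0\},\qquad0\leq j\leq\ell .
\]
For $g$ in the connected manifold $\mathcal U=\{g\in A_\ell^p:g(0)\in U\}$ we define $E_g:W\to A_\ell$ by $E_gf=F_f(g(t),t)$.
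\end{definition}

The next lemma is the key step. As in Terracini's classical argument, we differentiate the kernel with respect to the parameters. The additional point is that the variations of $g$ form a module over $A_\ell$, so they produce a whole ideal in the image.

\begin{lemma}\label{key}
For generic $g\in\mathcal U$,
\[
\dim\ker E_g=\max_{0\leq j\leq\ell}\big(\dim W^j-(\ell-j)\big).
\]
\end{lemma}
\begin{proof}
Since $E_g(W^j)\subset t^jA_\ell$, the inequality $\geq$ holds for every $g$. We prove the reverse inequality by induction on $\ell$, the case $\ell=0$ being trivial.

For $j\leq\ell$ let $\delta_j$ be the generic dimension of the kernel of $E_g$ reduced modulo $t^j$. Choose $g_0$ at which all the $\delta_j$ are attained. Put $K=\ker E_{g_0}$ and write $W=K\oplus K'$. For $g$ in a small ball $B$ about $g_0$, the $\delta_j$ are still attained and $E_g$ is injective on $K'$. Therefore
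\[
\ker E_g=\{f+\phi_gf:f\in K\},
\]
where $\phi_g:K\to K'$ is holomorphic in $g$ and $\phi_{g_0}=0$. Take $f\in K$, $b\in\{1,\dots,p\}$ and $\eta\in A_\ell$. Differentiate the identity $E_g(f+\phi_gf)=0$ in the direction that adds $\eta$ to the $b$-th component of $g$. Denoting this derivative by a dot, we get
\begin{equation}\label{variation}
E_g(\dot\phi_gf)=-\eta(t)\,G(t),\qquad G(t)=\frac{\partial F_{f+\phi_gf}}{\partial z_b}(g(t),t)\in A_\ell .
\end{equation}
Note that $G$ does not depend on $\eta$.

Suppose first that $G\neq0$ for some $g\in B$, $f$ and $b$, and let $j<\ell$ be the order of $G$ in $t$. As $\eta$ is arbitrary, \eqref{variation} shows that the image of $E_g$ contains $t^jA_\ell$. So the rank of $E_g$ exceeds that of its reduction modulo $t^j$ by exactly $\ell-j$, and $\delta_\ell=\delta_j-(\ell-j)$. The induction hypothesis, applied to the family truncated at length $j$, gives $\delta_j=\dim W^{j'}-(j-j')$ for some $j'\leq j$. Hence $\delta_\ell=\dim W^{j'}-(\ell-j')$.

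Suppose now that $G=0$ for all $g\in B$, $f$ and $b$. Then $\dot\phi_gf\in K'\cap\ker E_g=0$ in every direction, so $\phi_g=0$ on $B$. Thus each $f\in K$ satisfies $E_gf=0$ on $B$, and hence on all of $\mathcal U$. Taking $g$ constant gives $F_f=0$. So $K\subset W^\ell$ and $\delta_\ell\leq\dim W^\ell$.
\end{proof}

\subsection{Several families}
\begin{theorem}\label{generic}
Consider $L$ families on $W$, with lengths $\ell_a$, filtrations $W_a^j$ and maps $E^{(a)}_{g_a}$. For generic $(g_1,\dots,g_L)$,
\[
\dim\bigcap_{a=1}^L\ker E^{(a)}_{g_a}=\max_{0\leq j_a\leq\ell_a}\Big(\dim\bigcap_{a=1}^LW_a^{j_a}-\sum_{a=1}^L(\ell_a-j_a)\Big).
\]
\end{theorem}
\begin{proof}
Again $\geq$ always holds, so it suffices to find one choice that gives equality. We use induction on $L$. There are finitely many subspaces $Y=\bigcap_{a<L}W_a^{j_a}$. Choose $g_L$ so that Lemma \ref{key} holds for the restriction of the last family to each of them. With $W'=\ker E^{(L)}_{g_L}$ this means
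\[
\dim(Y\cap W')=\max_{0\leq j_L\leq\ell_L}\big(\dim(Y\cap W_L^{j_L})-(\ell_L-j_L)\big).
\]
Apply the induction hypothesis to the first $L-1$ families restricted to $W'$. The subspaces that occur are the $Y\cap W'$, and substituting their dimensions gives the formula.
\end{proof}

When all $\ell_a=1$ this is Rado's theorem for subspaces. When $W$ is a space of polynomials and $F_f(z,t)=f(z)$, it is the theorem of \cite{CM}.

\section{P\'olya conditions for poised sets}\label{s4}
From now on $D\geq2$ and $\tau_k(\hat u)\neq0$. By Proposition \ref{factor}, poised then means unisolvent; if $\tau_k(\hat u)=0$, no set is poised.

\subsection{Types of nodes}
Write $\Q=\RR_1^{d_1}\cdots\RR_s^{d_s}$, with $\RR_i$ distinct primes of $\C[\x]$ of degrees $m_i$ and zero sets $Z_i$. For an integer vector $\ee$ with $0\leq e_i\leq d_i$ put
\[
\Q_{\ee}=\prod_i\RR_i^{e_i},\qquad\|\ee\|=\deg\Q_{\ee}=\sum_ie_im_i .
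\]
A point of $Z_i$ is \emph{regular} if it lies on no other component and $\nabla\RR_i\neq0$ there.

\begin{definition}
A \emph{jet of length $\ell$} along a holomorphic curve germ $\gamma(t)$ is the list of functionals
\[
f\mapsto\frac{d^j}{dt^j}f(\gamma(t))\Big|_{t=0},\qquad0\leq j<\ell .
\]
Its \emph{node} is $\gamma(0)$. It has \emph{type} $(i,c,\ell)$ if the node is a regular point of $Z_i$, the function $\RR_i(\gamma(t))$ has order $c$, and $1\leq\ell\leq cd_i$. It is \emph{transversal} if $c=1$, and \emph{straight} if $\gamma(t)=\p+t\vv$.
\end{definition}

The inequality $\ell\leq cd_i$ says exactly that the functionals vanish on $(\Q)$. Point values have $\ell=1$. Jets of curves contained in $Z_i$ are obtained with $c\geq\ell$.

Near any regular point of $Z_i$ there is a holomorphic chart $\psi(z,w)$, with $z$ in a polydisk $U\subset\C^{D-1}$, such that $\RR_i(\psi(z,w))=w$. We take it so small that all the points $\psi(z,0)$ are regular. For a polynomial $f$,
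\begin{equation}\label{order}
f(\psi(z,w))=O(w^e)\ \text{ for all }z\in U\quad\Longleftrightarrow\quad\RR_i^e\mid f .
\end{equation}
Indeed, a polynomial that vanishes on an open piece of the irreducible hypersurface $Z_i$ is divisible by $\RR_i$, and one iterates. By \emph{generic jets} of given types we mean the jets along the curves $\psi(g(t),t^c)$, with one such chart fixed for each jet and the $g$'s generic. Their nodes are distinct.

\subsection{The classification}
We write $x_+=\max(x,0)$.

\begin{pro}\label{rank}
Let $W\subset\C[\x]$ be any finite-dimensional subspace. Take jets of types $(i_a,c_a,\ell_a)$, $a=1,\dots,L$. The subspace of $W$ on which all of them vanish has dimension at least
\begin{equation}\label{max}
\max_{\ee}\Big(\dim\big(W\cap(\Q_{\ee})\big)-\sum_a(\ell_a-c_ae_{i_a})_+\Big),
\end{equation}
with equality for generic jets.
\end{pro}
\begin{proof}
A multiple of $\Q_{\ee}$ vanishes to order at least $c_ae_{i_a}$ along the $a$-th curve. So the $a$-th jet imposes at most $(\ell_a-c_ae_{i_a})_+$ conditions on $W\cap(\Q_{\ee})$. This gives the lower bound.

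For the upper bound apply Theorem \ref{generic} to the families $F^{(a)}_f(z,t)=f(\psi_a(z,t^{c_a}))\bmod t^{\ell_a}$. By \eqref{order}, $W_a^j$ consists of the elements of $W$ divisible by $\RR_{i_a}^{\lceil j/c_a\rceil}$. Given $j_1,\dots,j_L$, let $e_i$ be the largest $\lceil j_a/c_a\rceil$ with $i_a=i$, or $0$ if there is none. Then
\[
e_i\leq d_i,\qquad\bigcap_aW_a^{j_a}=W\cap(\Q_{\ee}),\qquad\ell_a-j_a\geq(\ell_a-c_ae_{i_a})_+ .
\]
So each term of the maximum in Theorem \ref{generic} is at most \eqref{max}.
\end{proof}

\begin{theorem}\label{main}
Let $(i_a,c_a,\ell_a)$, $a=1,\dots,L$, be types with $\sum_a\ell_a=r$. A poised set formed by jets of these types exists if and only if
\begin{equation}\label{polya}
\sum_{a=1}^L\min(\ell_a,c_ae_{i_a})\leq h(\|\ee\|)\qquad\text{for every divisor }\Q_{\ee}\text{ of }\Q .
\end{equation}
In that case generic jets of these types are poised, simultaneously for all $u$, $\DD$ and $\hat u$ with $\tau_k(\hat u)\neq0$, and the Christoffel formula \eqref{christoffel} holds with them. Each node can be taken in any prescribed nonempty open subset of its component.
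\end{theorem}
\begin{proof}
Take $W=\Pi_n$ in Proposition \ref{rank}. We have $\dim(\Pi_n\cap(\Q_{\ee}))=N_n-h(\|\ee\|)$ and $\sum_a\ell_a=N_n-N_{k-1}$. Hence the term of \eqref{max} indexed by $\ee$ equals
\[
N_{k-1}+\sum_a\min(\ell_a,c_ae_{i_a})-h(\|\ee\|).
\]
The common kernel always contains $\Q\Pi_{k-1}$, so the jets are unisolvent exactly when this kernel has dimension at most $N_{k-1}$. This is impossible if \eqref{polya} fails, and it holds generically otherwise. Regular points are dense in $Z_i$, so the charts can be placed in the prescribed open sets. Proposition \ref{factor} gives the rest.
\end{proof}

The proof of necessity uses only that $\RR_{i_a}$ vanishes to order at least $c_a$ along the $a$-th curve. In particular, placing point nodes at intersections of components yields no new distributions.

\subsection{Transversal jets, hyperplanes and real nodes}
For transversal jets let $\nu_{i,j}$, $0\leq j<d_i$, be the number of jets on $Z_i$ of length greater than $j$. Thus $\nu_{i,j}$ counts the derivatives of order $j$ taken on $Z_i$, and \eqref{polya} becomes
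\begin{equation}\label{polya2}
\sum_i\sum_{j<e_i}\nu_{i,j}\leq h(\|\ee\|)\qquad\text{for all }\ee .
\end{equation}
We call $(\nu_{i,j})$ \emph{admissible} if it is nonincreasing in $j$, has sum $r$ and satisfies \eqref{polya2}.

Admissible distributions always exist. List the prime factors of $\Q$, with repetition, in any order. If the $(j+1)$-th occurrence of $\RR_i$ is preceded by factors of total degree $\mu$, put $\nu_{i,j}=h(\mu+m_i)-h(\mu)$. The increments $h(\mu+1)-h(\mu)=|[n-\mu]|$ are nonincreasing, and the left side of \eqref{polya2} is a sum of $\|\ee\|$ of them with distinct $\mu$. So this \emph{chain distribution} is admissible.

\begin{cor}\label{hyper}
Let $\Q$ be a product of $m$ factors of degree one, not necessarily distinct. A distribution of transversal jets admits a poised set if and only if the $m$ numbers $\nu_{i,j}$ are majorized by
\[
\big(|[k+m-1]|,\dots,|[k+1]|,|[k]|\big).
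\]
\end{cor}
\begin{proof}
Since $\nu_{i,j}$ is nonincreasing in $j$, the maximum of the left side of \eqref{polya2} over $\|\ee\|=\mu$ is the sum of the $\mu$ largest $\nu_{i,j}$. The right side is $|[n]|+\dots+|[n-\mu+1]|$.
\end{proof}

For three distinct lines in the plane, for instance, the admissible numbers of points are $(k+2,k+2,k+2)$ and the six permutations of $(k+3,k+2,k+1)$.

\begin{cor}\label{real}
For each $k$, a poised set of point values exists if and only if $\Q$ is squarefree. If $\Q$ is real, a poised set of values at real points exists if and only if $\Q$ is squarefree and each of its irreducible factors in $\R[\x]$ changes sign on $\R^D$. Moreover, if every $\RR_i$ is real and changes sign, the jets in Theorem \ref{main} can be taken real.
\end{cor}
\begin{proof}
If $\Q$ is squarefree, use a chain distribution. If it is not, $\prod_i\RR_i$ lies in $\Pi_n\setminus(\Q)$ and vanishes at all nodes.

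Suppose that a real irreducible factor $\RR$ does not change sign. Then its gradient vanishes at its real zeros. Choose $a$ with $\partial\RR/\partial x_a\not\equiv0$. The polynomial $(\Q/\RR)\,\partial\RR/\partial x_a$ lies in $\Pi_n\setminus(\Q)$ and vanishes at all real nodes.

Conversely, let $\RR$ be irreducible in $\R[\x]$ and change sign. It is prime in $\C[\x]$, since otherwise it would be a constant multiple of some $R\bar R$. By \cite[Theorem 4.5.1]{BCR}, every polynomial vanishing on its real zeros is divisible by it. So it has a real regular point, where the chart $\psi$ can be taken real. Under \eqref{polya}, the determinant $V$ is a nonzero holomorphic function of $(g_1,\dots,g_L)$. It therefore does not vanish at all real values of these parameters.
\end{proof}

\section{On directional derivatives}\label{s5}

\subsection{One derivative at each node}
We now sample with functionals $f\mapsto\partial_{\vv}^jf(\p)$, where $\p\in Z_i$ and $j<d_i$, each having its own node and direction. Let $\nu_{i,j}$ be their number; it need not be monotone in $j$. For a set $I$ of pairs $(i,j)$ put
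\[
W_I=\{f\in\Pi_n:\partial^\alpha f|_{Z_i}=0\text{ whenever }(i,|\alpha|)\in I\}.
\]

\begin{theorem}\label{birkhoff}
Let $\sum\nu_{i,j}=r$. A poised set of this form exists if and only if
\[
\sum_{(i,j)\in I}\nu_{i,j}\leq\codim_{\Pi_n}W_I\qquad\text{for all }I .
\]
If $\nu_{i,j}\geq|[j]|$ whenever $j\leq d_i-2$, these inequalities are equivalent to \eqref{polya2}.
\end{theorem}
\begin{proof}
The functionals indexed by $I$ vanish on $W_I$, which gives necessity. For sufficiency apply Theorem \ref{generic} to the families of length one $F_f(z,\vv)=\partial_{\vv}^jf(\psi(z,0))$, for which $W^1=W_{\{(i,j)\}}$.

For $I_{\ee}=\{(i,j):j<e_i\}$ we have $W_{I_{\ee}}=\Pi_n\cap(\Q_{\ee})$ by \eqref{order}. So these sets give \eqref{polya2}. Given any $I$, let $I_{\ee}$ be the smallest such set containing it, and add the missing pairs to $I$ in order of decreasing $j$. When $(i,j)$ is added, $(i,j+1)$ is already present. Hence, for $f$ in the current subspace, each $\partial^\alpha f$ with $|\alpha|=j$ has zero gradient on $Z_i$ and is constant there. Adding $(i,j)$ therefore raises the codimension by at most $|[j]|\leq\nu_{i,j}$. Using \eqref{polya2},
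\[
\codim W_I\geq h(\|\ee\|)-\sum_{I_{\ee}\setminus I}\nu_{i,j}\geq\sum_I\nu_{i,j}.\qedhere
\]
\end{proof}

Some lower bound is needed. For $\Q=\RR^2$ the choice $\nu_{1,0}=0$, $\nu_{1,1}=r$ satisfies \eqref{polya2}, but all the functionals vanish on constants.

\subsection{Straight jets in the plane}
A jet of length at most two is also the jet of its tangent line. So if all $d_i\leq2$, every admissible distribution is realized by a poised set of straight transversal jets, in any dimension and degree. For higher multiplicities the curvature of the jets can be indispensable.

\begin{theorem}\label{plane}
Let $D=2$.
\begin{enumerate}
\item If a linear factor of $\Q$ has multiplicity at least three, then for every $k$ there is an admissible distribution for which no set of straight transversal jets is poised.
\item Otherwise, for $k\geq(m-1)^2$, every admissible distribution is realized by a poised set of straight transversal jets.
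\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{A2}.
\end{proof}

The smallest example is $\Q=x_2^3$ with $k=0$. Two generic jets of length three with nodes on the line $x_2=0$ are poised. Two straight ones never are, because the union of their lines is a conic.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{factor}}\label{A1}
\begin{proof}
Put $\sigma_\beta(f)=\langle u,f\x^\beta\rangle$ for $|\beta|<\kappa$. Together, the $\sigma_\beta$, $\rho_\beta$ and $\lambda_j$ are $N_n$ functionals on $\Pi_n$. We compute their determinant in two bases, both unitriangular with respect to the monomials.

The first basis consists of the entries of $P_{[0]},\dots,P_{[n]}$. The $\sigma_\beta$ vanish on $P_{[j]}$ for $j\geq\kappa$, and on the remaining entries they have determinant $\tau_\kappa(u)$. So the determinant is $\pm\tau_\kappa(u)\det\Sigma$.

The second basis is \eqref{basis} with $j=n$. The $\lambda_j$ vanish on the $\Q\x^\alpha$, $|\alpha|<k$, while
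\[
\sigma_\beta(\Q\x^\alpha)=\langle\hat u,\x^\alpha\DD\x^\beta\rangle,\qquad\rho_\beta(\Q\x^\alpha)=\langle\hat u,\x^\alpha\x^\beta\rangle .
\]
The polynomials $\DD\x^\beta$, $|\beta|<\kappa$, and the elements of $B_{k-1}(\DD)$ form a unitriangular basis of $\Pi_{k-1}$. Hence this block has determinant $\pm\tau_k(\hat u)$, and the whole determinant is $\pm\tau_k(\hat u)V(\NN)$. This proves \eqref{det}.

Now let $\NN$ be poised. By the orthogonality of $\hat P_{[k]}$, all the $\sigma_\beta$ and $\rho_\beta$ vanish on $\Q\hat P_{[k]}$, and so do the $\lambda_j$. The vanishing of the $\sigma_\beta$ gives
\[
\Q\hat P_{[k]}=\sum_{j=\kappa}^{k+m}\omega_jP_{[j]},\qquad\omega_{k+m}=\Q(\boldsymbol\Lambda)_{[k],[k+m]},
\]
with constant matrices $\omega_j$. The other functionals give $(\omega_\kappa,\dots,\omega_n)\Sigma=-\omega_{k+m}\Sigma_{[k+m]}$. Solving for the $\omega_j$ yields \eqref{christoffel}.
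\end{proof}

\subsection{Proof of Theorem \ref{plane}}\label{A2}
\begin{proof}
For $D=2$ we have $h(\mu+1)-h(\mu)=k+m-\mu$ when $0\leq\mu<m$. Call a transversal jet on $Z_i$ \emph{full} if its length is $d_i$, and \emph{short} otherwise.

(1) Let $\RR_1$ be linear with $d_1\geq3$. Take a chain distribution that ends with three copies of $\RR_1$. The last three numbers $\nu_{1,j}$ are $k+3,k+2,k+1$. Replace them by $k+2,k+2,k+2$. This preserves monotonicity and the total, and increases no left side in \eqref{polya2}. So the new distribution is admissible.

On $Z_1$ there are now $k+2$ full jets, and all other jets there have length at most $d_1-3$. Suppose that the full jets are straight, along lines with equations $L_1,\dots,L_{k+2}$. The polynomial $(\Q/\RR_1^3)L_1\cdots L_{k+2}$ has degree $n$, and all the jets vanish on it. It is not in $(\Q)$, since the lines are transversal to $Z_1$. So the set is not poised.

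(2) We first make the short jets straight, and then the full ones.

\emph{Step 1: the short jets.} Apply \eqref{polya2} to the divisors $\RR_i$ and $\Q/\RR_i$. This gives
\[
\nu_{i,0}\leq m_i(k+m),\qquad\nu_{i,d_i-1}\geq h(m)-h(m-m_i)\geq m_i(k+1).
\]
So each component carries at least $k+1$ full jets. The short jets have total length at most
\[
\sum_im_i(m-1)(d_i-1)\leq(m-1)^2\leq k .
\]
Choose any straight transversal short jets of the required lengths at distinct regular nodes. Call their union $X$, and let $W\subset\Pi_n$ be their common kernel.

Straight jets at distinct nodes, of total length at most $k$, are independent on $\Pi_{k-1}$. To see this, use univariate Hermite interpolation in a linear form that separates the nodes and is nonconstant on each line. Since $n-\|\ee\|\geq k-1$, it follows that
\[
\dim\big(W\cap(\Q_{\ee})\big)=N_{n-\|\ee\|}-\sum_{a\text{ short}}(\ell_a-e_{i_a})_+ .
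\]
Apply Proposition \ref{rank} to this $W$ and the full jets. The maximum \eqref{max} is the same as in the proof of Theorem \ref{main}, namely $N_{k-1}$. So there is a union $\Delta_0$ of full jets, possibly curved, with distinct nodes away from $X$, such that $X\cup\Delta_0$ is unisolvent.

\emph{Step 2: reduction to line bundles.} Let $C\subset\mathbb P^2$ be the curve, possibly nonreduced, defined by the homogenization of $\Q$. Then $H^0(C,\OO_C(n))=\Pi_n/\Q\Pi_{k-1}$. Transversal jets are subschemes of $C$. A full jet is a Cartier divisor, because in a chart it is cut out on $w^{d_i}=0$ by one equation $z=g(w)$. Thus, for a union $\Delta$ of full jets with distinct nodes away from $X$, the set $X\cup\Delta$ is unisolvent if and only if
\begin{equation}\label{vanish}
H^0\big(C,\mathcal I_X(n)\otimes\mathcal L^{-1}\big)=0,\qquad\mathcal L=\OO_C(\Delta).
\end{equation}
We use two standard facts.
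\begin{itemize}
\item The Picard scheme $\Pic(C)$ is smooth, has tangent space $H^1(C,\OO_C)$ and carries a universal bundle. The line bundles with given degrees on the reduced components of $C$ form one irreducible component of it \cite[Chapter 8 and \S9.2]{BLR}.
\item Serre duality identifies the dual of $H^1(C,\OO_C)$ with $\Pi_{m-3}$. The polynomial $A$ corresponds to the form $A\,dx_1\wedge dx_2/\Q$, and the pairing is given by residues \cite[Chapter II]{BHPV}.
\end{itemize}
Let $\mathscr P$ be the component containing $\OO_C(\Delta_0)$. It contains $\OO_C(\Delta)$ for every $\Delta$ with the prescribed numbers of full jets. By semicontinuity and Step 1, \eqref{vanish} holds on a dense Zariski open subset of $\mathscr P$. It therefore suffices to show that the map $\Delta\mapsto\OO_C(\Delta)$, restricted to straight $\Delta$, has surjective differential at some point.

\emph{Step 3: the differential.} Consider a straight full jet along $\p+t\vv$, and let $L=0$ be the equation of its line. Deform the line to $L+\epsilon\eta=0$, with $\eta\in\Pi_1$. Up to sign, the resulting tangent vector in $H^1(C,\OO_C)$ is the class of the principal part $\eta/L$ at $\p$. Up to a nonzero constant, its pairing with $A\in\Pi_{m-3}$ is
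\begin{equation}\label{res}
\Res_{t=0}\frac{\eta A}{\Q}(\p+t\vv)\,dt .
\end{equation}
We claim that for each $A\neq0$ some straight full jet and some $\eta$ make \eqref{res} nonzero. Since $\deg A<m$, the function $A/\Q$ has a pole of some order $e\geq1$ along some $Z_i$.

If $Z_i$ is a line, then $e\leq d_i\leq2$. Take $\p$ general on $Z_i$, and $\eta$ with $\eta(\p+t\vv)=t^{e-1}$. Then \eqref{res} is nonzero.

If $Z_i$ is not a line, a general point of it is not a flex. In suitable affine coordinates centered at such a point,
\[
\frac A\Q=\frac{b(x_1,x_2)}{(x_2-\varphi(x_1))^e},\qquad\varphi(x_1)=x_1^2+O(x_1^3),\qquad b(0,0)\neq0 ,
\]
with $b$ holomorphic. On the line $x_2=\epsilon^2$ put $x_1=\epsilon\zeta$. For small $\epsilon\neq0$, the circle $|\zeta-1|=1$ encloses exactly one point of $Z_i$. This point is regular, and the line is transversal there. Integrating over the circle shows that the residue of $(A/\Q)\,dx_1$ at this point, multiplied by $\epsilon^{2e-1}$, tends to
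\[
b(0,0)\Res_{\zeta=1}\frac{d\zeta}{(1-\zeta^2)^e}=-\,b(0,0)\,2^{1-2e}\binom{2e-2}{e-1}\neq0
\]
as $\epsilon\to0$. So the claim holds with $\eta=1$.

The nonvanishing of \eqref{res} persists when the line moves slightly, so the node can avoid any given finite set. Now choose straight full jets one at a time. As long as some $A\neq0$ annihilates all the tangent vectors obtained so far, the claim provides a new jet that lowers the dimension of the annihilator. At most $\dim\Pi_{m-3}=\binom{m-1}2\leq k$ jets are used, and each component has at least $k+1$ available. Complete them to a straight $\Delta$ with distinct nodes away from $X$. The differential at this $\Delta$ is surjective, which finishes the proof.
\end{proof}

\end{document}
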